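\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Waring's problem in Piatetski-Shapiro sequences]{Waring's problem in Piatetski-Shapiro sequences of arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Waring's problem has been solved with variables of the form $[n^c]$
when $c$ is close to $1$. We solve it for every non-integer $c>1$,
with $O(ck\log ck)$ summands in degree $k$, and we prove the expected
asymptotic formula when the number of summands is polynomially large.
We also treat prime variables of this form, in a range of $c$ that
does not depend on $k$.
\end{abstract}

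\maketitle

\section{Introduction}

Let $k\ge2$ be an integer. By Hilbert's theorem, there is an $s$ such
that the equation
\begin{equation}\label{1.1}
  m_1^k+m_2^k+\dots+m_s^k=N
\end{equation}
is solvable in positive integers for all large $N$. A natural
refinement confines the unknowns to a thin set. A classical family of
thin sets is given by the Piatetski-Shapiro sequences
\[
  a_n=[n^c]\qquad(n=1,2,\dots),
\]
where $c>1$ is not an integer. These sequences are asymptotic bases
for all $c$, by work of Segal \cite{Segal} (see also Deshouillers
\cite{Desh}). Is the same true of their $k$th powers?

Akbal and G\"ulo\u glu \cite{AG1} showed that it is when $c$ is close
to $1$. They compare the exponential sum over the numbers $a_n^k$ with
an ordinary Weyl sum. Such a comparison is known for $c<4/3$ when
$k=2$, for $c<16/15$ when $k=3$, for $c<96/95$ when $k=4$, and in an
interval of length $O(k^{-2})$ when $k$ is large; see the recent paper
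of T\'afula \cite{Taf}, whose results on $k$th powers are subject to
the same restrictions. In this approach, one recognizes a member $m$
of the sequence by the fractional part of $m^{1/c}$ and estimates the
resulting sums over $m$ one at a time. For $c>2$, even square-root
cancellation in those sums would not be enough.

A second variant requires the unknowns in \eqref{1.1} to lie in the
set $\mathcal P_c$ of primes of the form $a_n$. It was studied by
Zhang and Zhai \cite{ZZ} for squares and by Akbal and G\"ulo\u glu
\cite{AG2} for higher powers, among others. Here too the admissible
interval for $c$ shrinks to a point as $k$ grows. On the other hand,
Rivat and Wu \cite{RW} proved that
\begin{equation}\label{1.2}
  \#\{n\le X : a_n\text{ is prime}\}\gg X/\log X\qquad(X\ge X_0)
\end{equation}
whenever $1<c<243/205$.

Our purpose is to remove the restriction on $c$ from the first problem,
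and to reduce it to \eqref{1.2} in the second. We make no comparison
with the full Weyl sum. Instead, we cover the range of $n$, almost
evenly, by arithmetic progressions along which $a_n$ coincides with an
integer polynomial. Frantzikinakis and Wierdl \cite{FW} used Taylor
expansion and equidistribution to find polynomial progressions inside
such sequences. We need a quantitative form of their idea in which the
progressions account for almost all $n$ and the size of the common
difference can be prescribed. One size makes the leading coefficient of
the polynomial equal to $-1$, so that a large exponential sum at
$\alpha$ yields a rational approximation to $\alpha$. Other sizes then
show that this approximation is very accurate.

Our main result is as follows.

\begin{bigthm}\label{thmA}
  Let $c>1$ be a non-integer and let $k\ge2$. If
  \[
    s\ge ck\big(4\log k+12\log\lceil c\rceil+28\big),
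  \]
  then every sufficiently large integer $N$ has a representation
  \begin{equation}\label{1.3}
    [n_1^c]^k+[n_2^c]^k+\dots+[n_s^c]^k=N
    \qquad(n_1,\dots,n_s\in\mathbb N).
  \end{equation}
\end{bigthm}

With more summands, we can count the representations. Let
\[
  \mathfrak S_s(N)=\sum_{q=1}^\infty\ \sum_{\substack{1\le a\le q\\(a,q)=1}}
  \bigg(\frac1q\sum_{m=1}^qe^{2\pi iam^k/q}\bigg)^se^{-2\pi iaN/q}
\]
be the singular series of the classical problem.

\begin{bigthm}\label{thmB}
  Let $c>1$ be a non-integer, let $k\ge2$, and let
  $s\ge10^5\lceil c\rceil^7k^3$. For some $\kappa=\kappa(c,k)>0$, the
  number of solutions of \eqref{1.3} is
  \[
    \frac{\Gamma(1+1/(ck))^s}{\Gamma(s/(ck))}\,\mathfrak S_s(N)N^{s/(ck)-1}
    +O\big(N^{s/(ck)-1-\kappa}\big).
  \]
\end{bigthm}

To state the result on primes, let $K(k)$ be the largest modulus $K$
such that $x^k\equiv1\pmod K$ for all $x$ coprime to $K$. This is the
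usual modulus in the Waring--Goldbach problem.

\begin{bigthm}\label{thmC}
  Let $1<c<243/205$ or, more generally, let $c>1$ be any non-integer
  for which \eqref{1.2} holds. For each $k\ge2$, there is an
  $s_0=s_0(c,k)$ such that every sufficiently large integer is a sum of
  at most $s_0$ $k$th powers of primes from $\mathcal P_c$. If
  $c<12/11$ and $s\ge s_0$, then every sufficiently large
  $N\equiv s\pmod{K(k)}$ is a sum of exactly $s$ such powers.
\end{bigthm}

A counting argument shows that \eqref{1.3} requires $s\ge ck$, so
Theorem~\ref{thmA} is sharp up to a factor $O(\log ck)$. Chow and
Dietmann \cite{CD} recently removed the corresponding logarithm from
the classical problem; we do not know how to do so here. When $c$ is
rational, the mere existence of $s$ follows from Hilbert's theorem on
taking the $n_i$ to be perfect powers, but the resulting bound depends
on the numerator of $c$. Finally, the gain in Theorem~\ref{thmC} is in
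the range of $c$ only: in their shorter ranges, the papers
\cite{AG2,ZZ} use far fewer summands, and \cite{AG2} gives an
asymptotic formula.

\section{Preliminaries}

\paragraph{\bf Notation.} We put $e(x)=e^{2\pi ix}$, and we write
$\{x\}=x-[x]$ and $\|x\|=\min_{n\in\mathbb Z}|x-n|$. The length of an
interval $I$ is $|I|$, and $\langle\chi\rangle$ is the mean value of a
periodic function $\chi$ on $\mathbb Z$. Implied constants may depend
on $c$, $k$, $\eps$ and the number of summands. Throughout,
\[
  b=\lceil c\rceil,\quad D=ck,\quad \rho=\frac1{400b^2},\quad
  \ell=\frac{\rho}{6b^2},\quad
  \sigma=\frac{\ell}{25b^2k^2}=\frac1{60000\,b^6k^2}.
\]
Thus $b\ge2$ and $D>2$. The letter $P$ denotes a sufficiently large
real number, and
\begin{equation}\label{2.1}
  T=P^\rho,\qquad L=[P^\ell],\qquad\text{so that}\quad L^{6b^2}\le T.
\end{equation}

\subsection{Bounds on exponential sums}

\begin{lemma}\label{l1}
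  Let $d\ge2$, let $\gamma_0,\dots,\gamma_d$ be real, and let $Y$ be
  large in terms of $d$. If
  \[
    \bigg|\sum_{1\le m\le Y}e(\gamma_0+\gamma_1m+\dots+\gamma_dm^d)\bigg|
    \ge Y^{1-1/(10d^2)},
  \]
  then there is a positive integer $r\le Y^{1/10}$ with
  $\|r\gamma_j\|\le Y^{1/10-j}$ for $1\le j\le d$.
\end{lemma}

\begin{proof}
  Take $\tau=1/(10d^2)$ and $\delta=1/10$ in Wooley
  \cite[Theorem 1.6]{Woo}.
\end{proof}

\begin{lemma}\label{l2}
  Let $I\subset[P,2P]$ be an interval and let $1\le F\le P^{c+1/10}$.
  Let $g$ be a smooth real function on $[P,3P]$ with
  $g^{(i)}\ll_iFP^{-i}$ for all $i\ge1$.
  \begin{itemize}
  \item[(a)] If $F\le P^{4/5}$, $g'$ is monotonic and $|g'|\gg F/P$, then
    $\sum_{n\in I}e(g(n))\ll P/F$.
  \item[(b)] Suppose that $F>P^{4/5}$ and that, for each $j$ with
    $2\le j\le c+13/10$, one has $|g^{(j)}(n)|\ge FP^{-j-1/10}$ for all
    but $O(P^{9/10})$ integers $n\in I$. Then
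    \[
      \sum_{n\in I}e(g(n))\ll|I|T^{-1}+P^{9/10}.
    \]
  \end{itemize}
\end{lemma}

\begin{proof}
  Part (a) is the Kuzmin--Landau inequality \cite[Corollary 8.11]{IK}.
  For (b), put $Y=[P^{3/4}]$ and write
  \[
    \sum_{n\in I}e(g(n))=\frac1Y\sum_{n\in I}\sum_{m=1}^Ye(g(n+m))+O(Y).
  \]
  We replace $g(n+m)$ by its Taylor polynomial of degree $5b$ in $m$,
  with an error $\ll F(Y/P)^{5b+1}\le P^{-1/2}$. Define $j$ by
  $P^{-6/5}<FP^{-j}\le P^{-1/5}$; then $2\le j\le c+13/10$. Unless $n$
  is exceptional, the coefficient $\gamma_j=g^{(j)}(n)/j!$ satisfies
  $P^{-13/10}\ll|\gamma_j|\ll P^{-1/5}$. Hence
  $\|r\gamma_j\|\gg P^{-13/10}$ for $1\le r\le Y^{1/10}$, whereas
  $Y^{1/10-j}\ll P^{-57/40}$. By Lemma~\ref{l1}, the inner sum is
  $\ll Y^{1-1/(250b^2)}\ll Y/T$ for every such $n$.
\end{proof}

We shall use the following facts about complete sums (see
\cite[Theorems 7.1 and 4.6]{Vau}). If $(a,q)=1$ and $h\in\mathbb Z$,
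then
\begin{equation}\label{2.2}
  \frac1q\sum_{m=1}^qe\bigg(\frac{am^k+hm}q\bigg)\ll q^{-1/k+\eps};
\end{equation}
and if $t\ge4k$, then $\mathfrak S_t(M)\gg1$ uniformly in
$M\in\mathbb N$.

\subsection{Distribution modulo one}

\begin{lemma}\label{l3}
  Let $t_1,\dots,t_M$ be real, let $z_1,\dots,z_M$ be complex with
  $|z_n|\le1$, and let $H\ge1$. Suppose that $\sum_ne(ht_n)$ and
  $\sum_nz_ne(ht_n)$ are at most $E$ in modulus for all integers $h$
  with $0<|h|\le H$. If $\Psi$ has period $1$ and total variation at
  most $\mathcal V$ on $[0,1]$, then
  \[
    \sum_nz_n\Psi(t_n)=\int_0^1\Psi(t)\,dt\,\sum_nz_n
    +O\big(\mathcal V(M/H+E\log2H)\big).
  \]
\end{lemma}

\begin{proof}
  The inequalities of Erd\H os--Tur\'an and Koksma
  \cite[Chapter 2]{KN} remain valid when the points $t_n$ carry
  non-negative weights. Apply them with the weights $1$,
  $1+\operatorname{Re}z_n$ and $1+\operatorname{Im}z_n$, and take a
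  linear combination.
\end{proof}

\subsection{From positive density to a basis}

We write $t\mathcal A$ for the set of sums of $t$ elements of
$\mathcal A$.

\begin{lemma}\label{l4}
  Let $\mathcal A$ be a set of non-negative integers with
  $0\in\mathcal A$ and $\gcd\mathcal A=1$. If $t\mathcal A$ has positive
  lower density for some $t$, then $s\mathcal A$ contains all large
  integers whenever $s$ is sufficiently large.
\end{lemma}

\begin{proof}
  The set $t\mathcal A\cup\{1\}$ has positive Schnirelmann density. By
  Schnirelmann's theorem, there is an $h$ such that every positive
  integer is a sum of $h$ of its elements. Replacing the summands equal
  to $1$ by $0$, we see that $(ht)\mathcal A$ has bounded gaps. By a
  lemma of Chan, Kumchev and Wierdl \cite[Lemma 2.3]{CKW}, a sequence
  is an asymptotic basis if one of its sumsets has bounded gaps and the
  differences of its terms have greatest common divisor $1$.
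\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

The proof rests on two estimates, which we establish in
\S\S\ref{s3.2}--\ref{s3.4}. In both, $I$ is any subinterval of
$[P,2P]$. The parameter $\xi$ is needed only in Section~\ref{s4}.

\begin{proposition}\label{p1}
  Let $\chi:\mathbb Z\to\mathbb C$ have period $q\le L$ and satisfy
  $|\chi|\le1$. If $|\beta|\le L^{2b+1}P^{c-D}$, then
  \[
    \sum_{n\in I}\chi(a_n)e(\beta a_n^k)
    =\langle\chi\rangle\int_Ie(\beta t^D)\,dt+O(PL^{-5}).
  \]
\end{proposition}

\begin{proposition}\label{p2}
  Let $\alpha$ be real and let $\xi$ be rational, with denominator
  $q_0\le P^\sigma$. If
  \begin{equation}\label{3.1}
    \bigg|\sum_{n\in I}e(\alpha a_n^k+\xi a_n)\bigg|\ge P^{1-\sigma},
  \end{equation}
  then there are coprime integers $a$ and $q$ with
  $1\le q\le P^{\ell/4}$ and $|\alpha-a/q|\le P^{\ell/4-D}$.
\end{proposition}

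\subsection{The circle method}\label{s3.1}

Let $N$ be large, and put $X=(2N)^{1/D}$ and $Z=X^{\ell/2}$. Every
solution of \eqref{1.3} has $n_i\le X$. Define
\[
  S(\alpha,\xi)=\sum_{n\le X}e(\alpha a_n^k+\xi a_n),\quad
  S(\alpha)=S(\alpha,0),\quad v(\beta)=\int_0^Xe(\beta t^D)\,dt.
\]
Let $\mathfrak M\subset\mathbb R/\mathbb Z$ be the union of the
disjoint arcs $|\alpha-a/q|\le ZX^{-D}$, where $1\le a\le q\le Z$ and
$(a,q)=1$, and let $\mathfrak m$ be its complement.

Suppose that $\xi$ has denominator at most $X^{\sigma/2}$. We split the
range of $n$ into dyadic intervals $(P,2P]$. If
$X^{1-\sigma}\le P\le X$, the conclusion of Proposition~\ref{p2} places
$\alpha$ in $\mathfrak M$, because $\sigma D<\ell/4$. Estimating the
other intervals trivially, we get
\begin{equation}\label{3.2}
  S(\alpha,\xi)\ll X^{1-\sigma}\qquad(\alpha\in\mathfrak m).
\end{equation}
If $\alpha=a/q+\beta$ lies on the major arc about $a/q$, we apply
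Proposition~\ref{p1} to the intervals with $P\ge X^{1-2\ell}$. This
gives
\begin{equation}\label{3.3}
  S(\alpha,\xi)=\big\langle e(am^k/q+\xi m)\big\rangle\,v(\beta)
  +O(X^{1-2\ell}),
\end{equation}
the mean being taken over $m$.

Let $t\ge4D$ and $N/2\le M\le N$ be integers. The function $v$ is the
Fourier transform of $D^{-1}y^{1/D-1}$ restricted to $(0,2N]$, and
\begin{equation}\label{3.4}
  v(\beta)\ll X(1+X^D|\beta|)^{-1/D}.
\end{equation}
Hence, by Fourier inversion and Dirichlet's integral,
\[
  \int_{\mathbb R}v(\beta)^te(-\beta M)\,d\beta
  =\frac{\Gamma(1+1/D)^t}{\Gamma(t/D)}M^{t/D-1}.
\]
We raise \eqref{3.3}, with $\xi=0$, to the $t$th power and integrate.
Since $\mathfrak M$ has measure $O(Z^3X^{-D})$, the error term
contributes $O(X^{t-D}/Z)$. By \eqref{2.2} and \eqref{3.4}, the
singular series and the singular integral can be completed at the same
cost. Therefore
\begin{equation}\label{3.5}
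  \int_{\mathfrak M}S(\alpha)^te(-\alpha M)\,d\alpha
  =\frac{\Gamma(1+1/D)^t}{\Gamma(t/D)}\mathfrak S_t(M)M^{t/D-1}
  +O(X^{t-D}/Z),
\end{equation}
and the main term is $\gg X^{t-D}$.

If $s\ge10^5b^7k^3$, then $s\sigma\ge D+1$, and \eqref{3.2} gives
$\int_{\mathfrak m}|S(\alpha)|^s\,d\alpha\ll X^{s-D-1}$. Together with
\eqref{3.5}, this proves Theorem~\ref{thmB}.

For Theorem~\ref{thmA}, we use the classical device of diminishing
ranges. Put
\[
  \theta=1-1/D,\quad r=\lceil D\log(1/\sigma)\rceil,\quad
  Y_1=X/8,\quad Y_{j+1}=Y_j^\theta/8.
\]
Let $\mathcal Y$ be the set of sums $a_{n_1}^k+\dots+a_{n_r}^k$ with
$Y_j<n_j\le2Y_j$. Since $a_{n+1}^k-a_n^k\sim Dn^{D-1}$, distinct values
of the $j$th summand differ by at least $Y_j^{D-1}$. The later summands
total at most $2(2Y_{j+1})^D<Y_j^{D-1}$. Thus the sums are distinct, and
\[
  |\mathcal Y|\gg Y_1\cdots Y_r\gg X^{D(1-\theta^r)}\ge X^{D-D\sigma}.
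\]
Also, no element of $\mathcal Y$ exceeds $2(2Y_1)^D\le N/4$.

The hypothesis on $s$ ensures that $t=s-2r\ge4D$. With
$f(\alpha)=\sum_{y\in\mathcal Y}e(\alpha y)$, the number of solutions
of \eqref{1.3} is at least
\[
  \int_0^1S(\alpha)^tf(\alpha)^2e(-\alpha N)\,d\alpha.
\]
By \eqref{3.5} with $M=N-y_1-y_2$, the major arcs contribute
$\gg|\mathcal Y|^2X^{t-D}$. By \eqref{3.2} and Parseval's identity, the
minor arcs contribute
\[
  \ll X^{t-4D\sigma}|\mathcal Y|\ll|\mathcal Y|^2X^{t-D-3D\sigma}.
\]
This proves Theorem~\ref{thmA}, subject to the two propositions.

\subsection{Proof of Proposition \ref{p1}}\label{s3.2}

Put $\Lambda=L^{2b+1}$ and $F_0=|\beta|P^D$. For $n\in I$, we have
\[
  \beta a_n^k=\beta n^D-k\beta n^{D-c}\{n^c\}+O(\Lambda P^{-c}).
\]
We divide $I$ into $O(L^5\Lambda)$ intervals $I'$, on each of which
$k\beta n^{D-c}=\lambda+O(L^{-5})$ for a constant $\lambda\ll\Lambda$.
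When $F_0\le P^{4/5}$, we can and do take $I'=I$ and $\lambda=0$. For
$n\in I'$,
\[
  \chi(a_n)e(\beta a_n^k)=e(\beta n^D)\Psi(n^c/q)+O(L^{-5}),\qquad
  \Psi(t)=\chi([qt])e(-\lambda\{qt\}).
\]
The function $\Psi$ has period $1$ and variation $O(L\Lambda)$.

We apply Lemma~\ref{l3} with $t_n=n^c/q$, $z_n=e(\beta n^D)$ and $H=T$.
The phases that arise are $g(t)=ht^c/q+\beta't^D$, where $0<|h|\le T$
and $\beta'\in\{0,\beta\}$. We claim that Lemma~\ref{l2}(b) applies to
them with $F=|h|P^c/q+|\beta'|P^D$. Certainly
$P^{4/5}<F\le P^{c+1/10}$, and
\[
  g^{(j)}(t)=j!\,t^{c-j}\bigg(\binom cj\frac hq+\binom Dj\beta't^{D-c}\bigg).
\]
Neither binomial coefficient vanishes for $j\le c+13/10$: if $D$ is an
integer, then $D\ge3$ and $j\le D/2+13/10<D$. If $|\beta'|P^D/F$ is less
than a small constant, the first term in the parentheses dominates.
Otherwise, the expression in parentheses is monotonic, with derivative
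$\gg FP^{-c-1}$ in modulus, so it is $O(FP^{-c-1/10})$ only on an
interval of length $O(P^{9/10})$. This proves the claim.

By \eqref{2.1}, the error terms from Lemma~\ref{l3}, summed over all
$I'$, are
\[
  \ll L\Lambda\big(P/T+L^5\Lambda P^{9/10}\big)\log P\ll PL^{-5}.
\]
It remains to examine the main terms. If $F_0\le P^{4/5}$, then
$\int_0^1\Psi=\langle\chi\rangle$, and
$\sum_{n\in I}e(\beta n^D)=\int_Ie(\beta t^D)\,dt+O(1)$ by
\cite[Lemma 8.8]{IK}, since the derivative of the phase is monotonic
and $o(1)$. If $F_0>P^{4/5}$, then Lemma~\ref{l2}(b) with
$g(t)=\beta t^D$ shows that the main terms total $O(PL^{-5})$. In this
case the integral in the proposition is $O(P/F_0)$, which is negligible
as well. \qed

\subsection{A covering by polynomial progressions}\label{s3.3}

Put $\delta=L^{-b-3}$ and
\[
  B_j(x,u)=\binom cju^jx^{c-j}.
\]
These are the Taylor coefficients of $(x+um)^c$ as a function of $m$.
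We call a pair of positive integers $(x,u)$ \emph{good} if
\begin{equation}\label{3.6}
  a_{x+um}=A_0+A_1m+\dots+A_{b+1}m^{b+1}\qquad(1\le m\le L),
\end{equation}
where $A_0=a_x$ and $A_1,\dots,A_{b+1}$ are integers with
$|A_j-B_j(x,u)|\le\delta$.

\begin{lemma}\label{l5}
  Let $P^{-1/16}\le\eta\le1$, and let $Q$ and $U$ be positive numbers with
  \begin{equation}\label{3.7}
    QU=P,\qquad\min\big(Q,U,P^cU^{-b}\big)\ge T^3\eta^{-2},\qquad
    U^{b+2}\ge TP^c.
  \end{equation}
  Let $I\subset[P,2P]$ be an interval with $|I|\le\eta P$, and let $J$
  be the set of integers in $(Q,Q+\eta Q]$. Suppose that
  \begin{equation}\label{3.8}
    \|B_{b+1}(x,u)\|\le\delta\qquad(x\in I,\ u\in J).
  \end{equation}
  Then, for every $\phi:\mathbb N\to\mathbb C$ with $|\phi|\le1$,
  \[
    \sum_{n\in I}\phi(n)\ll\frac{\eta P}L
    \bigg(1+\max_{(x,u)}\bigg|\sum_{m=1}^L\phi(x+um)\bigg|\bigg),
  \]
  where the maximum is over the good pairs in $I\times J$, and is $0$ if
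  there are none.
\end{lemma}

\begin{proof}
  Let $w(t)=\delta^{-1}\max(0,1-\|t\|/\delta)$. Its Fourier coefficients
  satisfy
  \[
    \widehat w(0)=1,\qquad0\le\widehat w(h)\le(\delta h)^{-2}\quad(h\ne0),\qquad
    \sum_h\widehat w(h)=\delta^{-1}.
  \]
  For $0\le m\le L$, put
  \[
    \Omega(x,u)=\prod_{j=1}^bw(B_j(x,u)),\qquad
    W_m(n)=\frac1{|J|}\sum_{u\in J}\Omega(n-um,u).
  \]
  Here $um\le2PL/U=o(P)$. We first show that
  \begin{equation}\label{3.9}
    \sum_{n\in I}|W_m(n)-1|\ll\eta P/L.
  \end{equation}

  We expand each factor $w$ in its Fourier series and keep the
  frequencies $|h|\le T$. This changes $\Omega$ by $O(\delta^{-b-1}/T)$.
  The constant term is $1$. The other terms are multiples of
  $e(\Phi_u(n))$, where
  \[
    \Phi_u(t)=\sum_{j=1}^bh_jB_j(t-um,u),\qquad
    \mathbf h=(h_1,\dots,h_b)\ne\mathbf 0,
  \]
  and their coefficients sum to at most $\delta^{-b}$. Fix $\mathbf h$,
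  and let $j$ be the least index with $h_j\ne0$. For $u,u'\in J$ with
  $|u-u'|>\eta Q/T$, put $g=\Phi_u-\Phi_{u'}$ and
  $F=|h_j(u^j-u'^j)|P^{c-j}$. By \eqref{3.7},
  \[
    T^2/\eta\le\eta T^{-1}P^cU^{-j}\le F\ll TP^c/U\le P^c.
  \]
  For $P\le t\le3P$ and each fixed $i\ge1$, we have
  \[
    g^{(i)}(t)=h_j\binom cj(u^j-u'^j)\frac{d^i}{dt^i}t^{c-j}
    +O\big(TLP^{c-i}U^{-j-1}\big);
  \]
  the error accounts for the shifts and for the indices beyond $j$.
  Since $c$ is not an integer, the first term has modulus
  $\asymp FP^{-i}$. The ratio of the error to it is
  $\ll T^2L/(\eta U)\le L/T$. Thus $|g^{(i)}|\asymp FP^{-i}$, and one of
  the two parts of Lemma~\ref{l2} gives
  $\sum_{n\in I}e(g(n))\ll\eta P/T$. There are only $O(|J|^2/T)$ other
  pairs $u,u'$, so
  \[
    \sum_{n\in I}\bigg|\frac1{|J|}\sum_{u\in J}e(\Phi_u(n))\bigg|^2\ll\eta P/T.
  \]
  By Cauchy's inequality, the left side of \eqref{3.9} is
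  $\ll\eta P(\delta^{-b}T^{-1/2}+\delta^{-b-1}T^{-1})$. Since
  $b(b+3)+1\le3b^2$, the bound \eqref{3.9} follows from \eqref{2.1}.

  We now replace $\phi(n)$ by $\phi(n)W_m(n)$, substitute $n=x+um$, and
  average over $1\le m\le L$. Changing the condition $x+um\in I$ to
  $x\in I$ costs $O(\delta^{-b}QL)$, which is $O(\eta P/L)$. Hence
  \begin{equation}\label{3.10}
    \sum_{n\in I}\phi(n)=\frac1{|J|}\sum_{x\in I}\sum_{u\in J}\Omega(x,u)\,
    \frac1L\sum_{m=1}^L\phi(x+um)+O(\eta P/L).
  \end{equation}
  By \eqref{3.9} with $m=0$, the weights $\Omega(x,u)/|J|$ have sum
  $O(\eta P)$. Lemmas \ref{l2}(b) and \ref{l3}, with $H=L$, show that
  $\|x^c\|\le1/L$ for only $O(\eta P/L)$ integers $x\in I$. By
  \eqref{3.9} again, these $x$ contribute $O(\eta P/L)$ to \eqref{3.10}.

  It suffices to show that every remaining pair with $\Omega(x,u)>0$ is
  good. For such a pair, \eqref{3.8} and the definition of $\Omega$
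  provide integers $A_j$ with $|A_j-B_j(x,u)|\le\delta$ for
  $1\le j\le b+1$. For $m\le L$, Taylor's formula gives
  \[
    (x+um)^c=x^c+\sum_{j=1}^{b+1}A_jm^j
    +O\big(\delta L^{b+1}+P^c(L/U)^{b+2}\big).
  \]
  The error is $O(L^{-2})$, while $\|x^c\|>1/L$. Taking integer parts,
  we obtain \eqref{3.6}.
\end{proof}

\subsection{Proof of Proposition \ref{p2}}\label{s3.4}

The freedom to choose $Q$ in Lemma~\ref{l5} yields information about
$\alpha$ at a whole range of scales.

\begin{lemma}\label{l6}
  Assume the hypotheses of Proposition~\ref{p2}. For every $V$ with
  $1\le V\le P^{D-c}L^{-2b-2}$, there are integers $C$ and $r$ such that
  \[
    |C|\asymp V,\qquad1\le r\le L^{1/5},\qquad\|rC\alpha\|\le L^{-9/5}.
  \]
\end{lemma}

\begin{proof}
  Put $\phi(n)=e(\alpha a_n^k+\xi a_n)$. Given $\eta$, we cut $I$ into
  $O(1/\eta)$ intervals of length at most $\eta P$. By \eqref{3.1}, the
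  sum of $\phi$ over one of them, say $I'$, is $\gg\eta P^{1-\sigma}$ in
  modulus. If Lemma~\ref{l5} applies to $I'$, it produces a good pair
  $(x,u)$ with
  \[
    \bigg|\sum_{m=1}^Le\big(\alpha p(m)^k+\xi p(m)\big)\bigg|\gg LP^{-\sigma},
  \]
  where $p$ is the polynomial in \eqref{3.6}. Write $d=k(b+1)$ and
  $p(m)^k=\sum_{i=0}^dC_im^i$. Since $\sigma<\ell/(10d^2)$, we may use
  Lemma~\ref{l1}. On multiplying the resulting integer by
  $q_0\le L^{1/10}$, we find an $r\le L^{1/5}$ with
  \[
    \|rC_i\alpha\|\le L^{1/5-i}\qquad(1\le i\le d).
  \]
  So we need only choose $\eta$ and $Q$ such that \eqref{3.7} and
  \eqref{3.8} hold and $|C_i|\asymp V$ for some $i\ge2$.

  \smallskip\noindent{\bf Case 1:} $V\le P^{k/(10b)}$. Put $A=[V^{1/k}]$
  and $\eta=P^{-1/(8b)}$, and fix $x_0\in I'$. As $\binom c{b+1}<0$, we
  can define $Q>0$ by $B_{b+1}(x_0,Q)=-A$. On $I'\times J$,
  \[
    B_{b+1}(x,u)+A\ll A\eta\le P^{-1/(40b)}=o(\delta),
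  \]
  which gives \eqref{3.8}. With $U=P/Q$, we have $U^{b+1}\asymp P^c/A$.
  Since $b-1<c<b$ and $1\le A\le P^{1/20}$, it follows that
  \[
    Q\gg P^{1/(b+1)},\qquad P^cU^{-b}\gg U\gg P^{3/10},\qquad
    U^{b+2}P^{-c}\asymp U/A\gg P^{1/4}.
  \]
  As $T^3\eta^{-2}\le P^{1/(3b)}$, these bounds imply \eqref{3.7}.
  Finally, $A_{b+1}=-A$, so $|C_d|=A^k\asymp V$.

  \smallskip\noindent{\bf Case 2:} $V>P^{k/(10b)}$. Put $\eta=1$ and
  \[
    U_0=P^{c/(b+1)}L^2,\qquad U_1=P^{c/b-1/(10b^2)}.
  \]
  The bounds on $V$ say that $U_0^{b+1}\le P^D/V\le U_1^{kb}$. Moreover,
  $U_0^{b+2}\le U_1^{b+1}$, because
  \[
    \frac c{b(b+1)}-\frac{b+1}{10b^2}-2(b+2)\ell
    \ge\frac1{3b}-\frac3{20b}-4b\ell>0.
  \]
  Hence $U_0\le U_1$, and $U_0^{i+1}\le U_1^i$ for all $i\ge b+1$. The
  intervals $[U_0^i,U_1^i]$ therefore overlap, and we can write
  \[
    P^D/V=U^i,\qquad U_0\le U\le U_1,\qquad b+1\le i\le kb.
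  \]
  With $Q=P/U$, we have
  \[
    Q\ge P^{1/(10b^2)},\qquad P^cU^{-b}\ge P^{1/(10b)},\qquad
    U^{b+2}P^{-c}\ge U\ge P^{1/3},
  \]
  so \eqref{3.7} holds. So does \eqref{3.8}, since
  $B_{b+1}(x,u)\ll P^cU^{-b-1}\le L^{-2b-2}=o(\delta)$. In particular,
  $A_{b+1}=0$. For $0\le j\le b$, we have $\binom cj>0$ and
  $P^cU^{-j}\ge P^{1/(10b)}$, so $A_j$ is positive and
  $A_j\asymp P^cU^{-j}$. Thus $C_i$ is a non-empty sum of positive
  products $A_{j_1}\cdots A_{j_k}$ with $j_1+\dots+j_k=i$, and
  $C_i\asymp P^DU^{-i}=V$.
\end{proof}

We can now complete the proof of the proposition. Lemma~\ref{l6} with
$V=1$ shows that $\alpha=a/q+\beta$, where
\[
  (a,q)=1,\qquad q\ll L^{1/5},\qquad|\beta|\le L^{-9/5}.
\]
Suppose that $|\beta|>L^{2b+1}P^{c-D}$. Then $V=(L|\beta|)^{-1}$ is
admissible in Lemma~\ref{l6}, and the corresponding integers $C$ and $r$
satisfy
\[
  \|qrC\beta\|=\|qrC\alpha\|\le qL^{-9/5}.
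\]
But $|qrC\beta|\asymp qr/L=o(1)$, so the left side is $\gg q/L$. This
is a contradiction.

Hence $|\beta|\le L^{2b+1}P^{c-D}$, and Proposition~\ref{p1} applies
to $\chi(m)=e(am^k/q+\xi m)$, which has period $qq_0\le L$. If
$\beta\ne0$, we deduce from \eqref{3.1} that
\[
  P^{1-\sigma}\ll\bigg|\int_Ie(\beta t^D)\,dt\bigg|\ll|\beta|^{-1}P^{1-D}.
\]
Thus $\beta\ll P^{\sigma-D}$. Since $\sigma<\ell/4$ and
$q\ll P^{\ell/5}$, the proposition follows. \qed

\section{Proof of Theorem \ref{thmC}}\label{s4}

We bound a mean value over $\mathcal P_c$ with the correct power of the
logarithm, and then appeal to Lemma~\ref{l4}. For this we majorize the
primes by Selberg's weights, in the manner of the enveloping sieve of
Ramar\'e and Ruzsa \cite{RR}. We keep the notation of \S\ref{s3.1} and
put $z=X^{\sigma/4}$. With $c_r(m)$ denoting Ramanujan's sum, let
\[
  \Sigma=\sum_{r\le z}\frac{\mu(r)^2}{\varphi(r)},\qquad
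  \nu(m)=\bigg(\frac1\Sigma\sum_{r\le z}\frac{\mu(r)}{\varphi(r)}c_r(m)\bigg)^2.
\]
Then $\Sigma\gg\log X$, $\nu\ge0$, and $\nu(p)=1$ for primes $p>z$.
Furthermore, $\nu(m)$ is a linear combination of functions $e(\xi m)$
in which each $\xi$ has denominator at most $z^2$ and the moduli of the
coefficients sum to at most $z^2$. Put
\[
  S_\nu(\alpha)=\sum_{n\le X}\nu(a_n)e(\alpha a_n^k).
\]
By \eqref{3.2} and \eqref{3.3}, we have $S_\nu(\alpha)\ll X^{1-\sigma/2}$
on $\mathfrak m$, while on $\mathfrak M$,
\begin{equation}\label{4.1}
  S_\nu(a/q+\beta)=\big\langle\nu(m)e(am^k/q)\big\rangle\,v(\beta)
  +O(X^{1-\sigma/2}).
\end{equation}

To estimate the mean value in \eqref{4.1}, we expand the square into a
sum over squarefree $r,r'\le z$. Write $r=r_1r_2$ and $r'=r_1'r_2'$,
where $r_1,r_1'$ divide $q$ and $r_2,r_2'$ are coprime to $q$. By the
Chinese remainder theorem,
\[
  \big\langle c_r(m)c_{r'}(m)e(am^k/q)\big\rangle
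  =\big\langle c_{r_1}(m)c_{r_1'}(m)e(am^k/q)\big\rangle
  \big\langle c_{r_2}(m)c_{r_2'}(m)\big\rangle.
\]
The first factor is $\ll\varphi(r_1)\varphi(r_1')q^{-1/k+\eps}$ by
\eqref{2.2}. The second is $\varphi(r_2)$ if $r_2=r_2'$, and $0$
otherwise. There are $O(q^\eps)$ pairs $r_1,r_1'$, so
\begin{equation}\label{4.2}
  \big\langle\nu(m)e(am^k/q)\big\rangle
  \ll\frac{q^{-1/k+2\eps}}{\Sigma^2}\sum_{r_2\le z}\frac{\mu(r_2)^2}{\varphi(r_2)}
  \ll\frac{q^{-1/(2k)}}{\log X}.
\end{equation}
Let $t=\lceil(D+1)/\sigma\rceil$. From \eqref{3.4}, \eqref{4.1} and
\eqref{4.2}, we obtain
\begin{equation}\label{4.3}
  \int_0^1|S_\nu(\alpha)|^{2t}\,d\alpha
  \ll\frac{X^{2t-D}}{(\log X)^{2t}}\sum_{q=1}^\infty q^{1-t/k}+X^{2t-D-1}
  \ll\frac{X^{2t-D}}{(\log X)^{2t}}.
\end{equation}

Let $\mathcal A=\{p^k:p\in\mathcal P_c\}$. Let $R(M)$ be the number of
representations $M=p_1^k+\dots+p_t^k$ in which each $p_i$ is a prime
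$a_n>z$ with $n\le X$. By \eqref{1.2},
\[
  \sum_MR(M)\gg(X/\log X)^t,
\]
and $\sum_MR(M)^2$ is at most the integral in \eqref{4.3}. Cauchy's
inequality now shows that $R(M)>0$ for $\gg X^D$ integers $M$, all of
which are at most $tX^D$. Since $X^D=2N$ and $N$ is any large integer,
$t\mathcal A$ has positive lower density. The first assertion of the
theorem follows from Lemma~\ref{l4}, applied to $\mathcal A\cup\{0\}$.

For the second assertion, let $p_0$ be the least prime in
$\mathcal P_c$, and let $g$ be the greatest common divisor of the
numbers $p^k-p_0^k$ with $p\in\mathcal P_c$. We apply Lemma~\ref{l4} to
the set of quotients $(p^k-p_0^k)/g$. It shows that, once $s$ is large
enough, every large $N\equiv sp_0^k\pmod g$ lies in $s\mathcal A$. When
$c<12/11$, the set $\mathcal P_c$ meets every reduced residue class, by
a theorem of Leitmann and Wolke \cite{LW}. Hence $x^k\equiv p_0^k\pmod g$
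for every $x$ coprime to $g$. Taking $x=1$, we find that
$p_0^k\equiv1\pmod g$, and consequently that $g$ divides $K(k)$. Thus
every large $N\equiv s\pmod{K(k)}$ lies in $s\mathcal A$. \qed

\end{document}
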